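\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[bookmarksnumbered,colorlinks,plainpages]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\Pp}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Dp}{\mathcal D_+}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\kcx}{\prec_{k\text{-cx}}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Higher-Order Convex Orders under Free Affine Maps]{Higher-Order Convex Orders under Free Affine Maps}
\author{Claude}
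\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $k$-convex order is preserved by free additive and free multiplicative convolution with no moment assumption on any of the measures. The same holds for every self-adjoint expression that is affine in a variable free from its coefficients, provided that $k$ is even or the linear part is positive. For every real order $s>1$ we also obtain $L^p$ bounds for the associated potentials; in particular, free additive convolution with an arbitrary measure contracts them. The range of orders and the positivity condition are both optimal.
\end{abstract}

\maketitle

\section{Introduction}

For $\alpha\ge0$, we write $\Pp_\alpha(\R)$ for the Borel probability measures on $\R$ whose absolute moment of order $\alpha$ is finite. Thus $\Pp_0(\R)$ contains all probability measures. The symbols $\boxplus$ and $\boxtimes$ stand for free additive and free multiplicative convolution; see \cite{BV93,AHK26} for measures with unbounded support.

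The $k$-convex order $\kcx$ of Denuit, Lef\`evre, and Shaked \cite{DLS98} compares two measures through functions with nonnegative $k$th derivative (see Subsection~\ref{subs:ho}). Classical convolution respects this order. For $\boxplus$, the case $k=1$ is due to Bercovici and Voiculescu \cite{BV93}. In response to a question of Hein\"avaara \cite[Question~5.8]{Hei26}, Soong \cite[Theorem~1.1]{Soo26a} proved that
\[
 \mu_1\kcx\mu_2\quad\Longrightarrow\quad\mu_1\boxplus\nu\kcx\mu_2\boxplus\nu
\]
when $\mu_1,\mu_2\in\Pp_{k-1}(\R)$ and $\nu\in\Pp_{\max\{2,k-1\}}(\R)$. The sequel \cite[Theorem~1.1]{Soo26b} gives the analogue for $\boxtimes$ when all three measures belong to $\Pp_{k-1}(\R)$.

Here we remove all of these moment assumptions, pass from integer to real orders, and treat the two convolutions as instances of one operation. Let $(\B,\tau)$ be a von Neumann algebra with a faithful normal tracial state. An \emph{affine map} is an expression
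\begin{equation}\label{eq:Phi}
 \Phi(x)=b+\sum_{j=1}^n w_j\,c_j^*xc_j,
\end{equation}
where the weights $w_j$ are nonzero real numbers and the coefficients $b=b^*,c_1,\dots,c_n$ are arbitrary operators affiliated with $\B$. We call $\Phi$ \emph{positive} if all weights are positive. If $x=x^*$ has law $\mu$ and is free from $\B$, we denote the law of $\Phi(x)$ by $\Phi(\mu)$. The positive maps $x+y$ and $y^{1/2}xy^{1/2}$ give $\boxplus$ and $\boxtimes$. By polarization, every self-adjoint noncommutative polynomial of degree one in $x$ has the form \eqref{eq:Phi}; examples are $xy+yx$ and $i(xy-yx)$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ be an integer and let $\Phi$ be an affine map. Suppose that $\Phi$ is positive or that $k$ is even. Then, for all $\mu_1,\mu_2\in\Pp_0(\R)$,
\[
 \mu_1\kcx\mu_2\quad\Longrightarrow\quad\Phi(\mu_1)\kcx\Phi(\mu_2).
\]
In particular, $\mu_1\kcx\mu_2$ implies $\mu_1\boxplus\nu\kcx\mu_2\boxplus\nu$ for every $\nu\in\Pp_0(\R)$, and $\mu_1\boxtimes\nu\kcx\mu_2\boxtimes\nu$ for every probability measure $\nu$ on $[0,\infty)$.
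\end{theorem}

When the tails are heavy, few $k$-convex functions are integrable. Our second result does not lose strength in that case, and it is quantitative. For real $s>1$, let $D^s$ be the Liouville derivative of order $s$ (see Section~\ref{sec:pot}); for integer $s$ it is the ordinary derivative. We say that $U\in C_0(\R)$ is the \emph{$s$-potential} of a pair $(\mu_1,\mu_2)$ of probability measures if
\begin{equation}\label{eq:pot}
 \int_\R f\dd(\mu_2-\mu_1)=\int_\R U(t)\,D^sf(t)\dd t,\qquad f\in C_c^\infty(\R).
\end{equation}
We write $\mu_1\preceq_s\mu_2$ if this potential exists and is nonnegative. On $\Pp_{k-1}(\R)$ the relations $\preceq_k$ and $\kcx$ coincide, by Lemmas~\ref{lem:char} and~\ref{lem:pot}.

We say that $\Phi$ is in \emph{normal form} if $c_1,\dots,c_n$ are orthonormal in $L^2(\B,\tau)$. Every affine map with square-integrable $c_j$ can be put in this form, and $b$ remains arbitrary. We then set $\gamma_\theta:=\sum_j|w_j|^\theta$. Below, $U_\pm:=\max\{\pm U,0\}$.

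\begin{theorem}\label{thm:Lp}
Let $s>1$ be real and let $\Phi$ be in normal form. Suppose that $\Phi$ is positive or that $s$ is an even integer. If $(\mu_1,\mu_2)$ has $s$-potential $U$, then $(\Phi(\mu_1),\Phi(\mu_2))$ has an $s$-potential $V$, and
\[
 \|V_\pm\|_p\le\gamma_s^{1/p}\,\gamma_{s-1}^{1-1/p}\,\|U_\pm\|_p,\qquad 1\le p\le\infty.
\]
In particular, $\mu_1\preceq_s\mu_2$ implies $\Phi(\mu_1)\preceq_s\Phi(\mu_2)$.
\end{theorem}

The maps $x+y$ and $y^{1/2}xy^{1/2}$ have a single weight, equal to $1$ and $\tau(y)$ respectively. This gives the following bounds, which are equalities when $\nu$ is a point mass.

\begin{corollary}\label{cor:conv}
Let $s>1$ and $1\le p\le\infty$, and let $(\mu_1,\mu_2)$ have $s$-potential $U$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $\nu\in\Pp_0(\R)$, the pair $(\mu_1\boxplus\nu,\mu_2\boxplus\nu)$ has an $s$-potential $V$, and $\|V_\pm\|_p\le\|U_\pm\|_p$.
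\item For every probability measure $\nu$ on $[0,\infty)$ with mean $m\in(0,\infty)$, the pair $(\mu_1\boxtimes\nu,\mu_2\boxtimes\nu)$ has an $s$-potential $V$, and $\|V_\pm\|_p\le m^{s-1+1/p}\|U_\pm\|_p$.
\end{enumerate}
\end{corollary}

For integer $s$, the norm $\|U\|_1$ is Zolotarev's distance $\zeta_s$ \cite{Zol76}, so (a) shows that $\zeta_s$ is an ideal metric for $\boxplus$. For integer $s$ and finite moments of order $s-1$, the bound in (b) can also be read off from the kernel estimates of \cite[Section~4]{Soo26b}.

There is a one-sided version as well. It concerns the stop-loss comparisons of real order, which go back to Fishburn \cite{Fis76}. For $s>0$ and $\mu\in\Pp_0(\R)$, put
\[
 U_s^\mu(t):=\frac1{\Gamma(s)}\int_{(t,\infty)}(x-t)^{s-1}\dd\mu(x)\in[0,\infty].
\]

\begin{theorem}\label{thm:sl}
Let $s\ge1$ be real, let $\Phi$ be a positive affine map, and let $\mu_1,\mu_2\in\Pp_0(\R)$. If $U_s^{\mu_1}\le U_s^{\mu_2}$ on $\R$, then $U_s^{\Phi(\mu_1)}\le U_s^{\Phi(\mu_2)}$ on $\R$.
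\end{theorem}

Classical convolution preserves this comparison for every $s>0$. In the free setting, neither the range of $s$ nor the condition on the signs can be relaxed.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $0<s<1$ there are probability measures $\mu_1,\mu_2,\nu$ such that $U_s^{\mu_1}\le U_s^{\mu_2}$ on $\R$, but $U_s^{\mu_1\boxplus\nu}>U_s^{\mu_2\boxplus\nu}$ on an interval.
\item Let $s>1$ and let $\Phi$ be in normal form with bounded coefficients. Then $\Phi$ preserves $\preceq_s$ if and only if $\Phi$ is positive or $s$ is an even integer. When it does not, there is a counterexample with finitely supported $\mu_1,\mu_2$.
\end{enumerate}
\end{theorem}

From \cite{Soo26a,Soo26b} we take the strategy of transporting a potential by a positive kernel. We build the kernel without subordination. The variable $x$ is replaced by $\sum_it_ip_i$, where the $p_i$ are small projections free from $\B$ and the $t_i$ are \emph{classically} independent samples of $\mu$. The laws of the $t_i$ are then changed one at a time, as in Lindeberg's method. Each step involves only a function $t\mapsto\tau f(A+tW)$.

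For matrices, Hein\"avaara \cite{Hei25} showed that such a function inherits $k$-convexity from $f$ if $W\ge0$ or $k$ is even, using his tracial joint spectral measure. P\u aunescu, R\u adulescu, and Thom \cite{PRT26} carried this circle of ideas over to finite von Neumann algebras. Positive planar measures for second-order trace remainders appear in \cite{DLV26,DHL26}, and related Stieltjes representations in \cite{Rey26}. Our Proposition~\ref{prop:taylor} is a variant of these results, and we claim no novelty for it. We include a short proof because we need the masses of the slices and their dependence on $A$.

Section~\ref{sec:prelim} describes the $k$-convex order for arbitrary measures and collects estimates for affine maps. Section~\ref{sec:pot} deals with potentials of real order, and Section~\ref{sec:ker} with the kernels. Theorems~\ref{thm:main}, \ref{thm:Lp}, and~\ref{thm:sl} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

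\section{Preliminaries}\label{sec:prelim}

\subsection{Higher-order convex orders}\label{subs:ho}

Let $k\ge2$ be an integer. A function $f:\R\to\R$ is \emph{$k$-convex} if all its divided differences of order $k$ are nonnegative. Equivalently, $f\in C^{k-2}(\R)$ and $f^{(k-2)}$ is convex \cite{Bul71}. The relation $\mu_1\kcx\mu_2$ means that $\int f\dd\mu_1\le\int f\dd\mu_2$ for all $k$-convex $f\in L^1(\mu_1+\mu_2)$. Since $(-1)^kf(-x)$ is $k$-convex together with $f$, the reflection $x\mapsto-x$ preserves this relation for even $k$ and reverses it for odd $k$. We call $\int x_+^\alpha\dd\mu$ and $\int x_-^\alpha\dd\mu$ the \emph{right} and \emph{left moments} of order $\alpha$.

\begin{lemma}\label{lem:char}
Let $\mu_1,\mu_2\in\Pp_0(\R)$ and $\sigma=\mu_2-\mu_1$. Then $\mu_1\kcx\mu_2$ if and only if the following conditions hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int x^j\dd\sigma=0$ for every integer $0\le j\le k-1$ with $\mu_1,\mu_2\in\Pp_j(\R)$.
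\item If both right moments of order $k-1$ are finite, then $\int(x-t)_+^{k-1}\dd\sigma(x)\ge0$ for all $t$.
\item If both left moments of order $k-1$ are finite, then $(-1)^k\int(t-x)_+^{k-1}\dd\sigma(x)\ge0$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof.]
The conditions are necessary, because their test functions are $k$-convex. Conversely, assume (i)--(iii), put $\mu=\mu_1+\mu_2$, and let $f\in L^1(\mu)$ be $k$-convex. Let $j\le k-1$ be the largest integer with $\int|x|^j\dd\mu<\infty$. If $j=k-1$, then $\int f\dd\sigma\ge0$ by \cite[Theorem~3.2]{DLS98}. Otherwise we may assume, after a reflection, that $\int x_-^{j+1}\dd\mu=\infty$.

Let $f^{(k-1)}$ be the right derivative of $f^{(k-2)}$. It is nondecreasing; let $\rho$ be its Stieltjes measure. Suppose that $j+1\le i\le k-1$ and that $f^{(i)}$ is nondecreasing. A nonzero limit of $f^{(i)}$ at $-\infty$ would give $|f(x)|\ge c|x|^i$ near $-\infty$, contradicting $f\in L^1(\mu)$. Hence this limit is zero, $f^{(i)}\ge0$, and $f^{(i-1)}$ is nondecreasing. Downward induction gives
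\[
 f^{(j+1)}(x)=\frac1{(k-j-2)!}\int_{(-\infty,x]}(x-t)^{k-j-2}\dd\rho(t).
\]
If $\rho=0$, then $f$ is a polynomial of degree at most $j$, and (i) applies. If $\rho\ne0$, then $f(x)\ge cx^{k-1}$ near $+\infty$, so the hypothesis of (ii) holds. Let $P$ be the Taylor polynomial of $f$ of degree $j$ at $0$, and set
\[
 f_m(x):=P_m(x)+\frac1{(k-1)!}\int_{[-m,m]}(x-t)_+^{k-1}\dd\rho(t),
\]
where $\deg P_m\le j$ and $P_m$ is chosen so that $f_m$ also has Taylor polynomial $P$. By (i) and (ii), $\int f_m\dd\sigma\ge0$. Since $0\le f_m^{(j+1)}\uparrow f^{(j+1)}$, Taylor's formula gives $f_m\to f$ and $|f_m-P|\le|f-P|$. Dominated convergence yields $\int f\dd\sigma\ge0$.
\end{proof}

\subsection{Affine maps}\label{subs:aff}

We work in the tracial free product $\M=\B*L^\infty[0,1]$ and take $x$ affiliated with $L^\infty[0,1]$. The operators affiliated with $\M$ form a topological $*$-algebra for convergence in measure \cite{Nel74}, and for self-adjoint operators this convergence implies weak convergence of the laws. Taking $x$ to be the quantile function of $\mu$, we see that $\Phi(\mu)$ is weakly continuous in $\mu$. It is also continuous in the coefficients, for convergence in measure.

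Write $\Phi_0=\Phi-b$. If the $c_j$ are square integrable, expand them in an orthonormal basis $(d_l)$ of their span. Then $\Phi_0(x)=\sum H_{lm}d_l^*xd_m$ with a Hermitian matrix $H$, which is positive semidefinite if $\Phi$ is positive. Diagonalizing $H$ gives a normal form, and preserves positivity and boundedness of the coefficients. If $H=0$, then $\Phi$ is constant and there is nothing to prove, so we assume $n\ge1$ in normal forms.

If $a,d$ are self-adjoint and $a\le r+d$ with $r\in\R$, then $1_{(r,\infty)}(a)\wedge(1-\supp d)=0$. Hence $\Law(a)((r,\infty))\le\tau(\supp d)$. For $r\ge0$ and $h\in\M$, the choice $d=h^*(a-r)_+h$ gives
\begin{equation}\label{eq:tail1}
 \Law(h^*ah)\big((\|h\|^2r,\infty)\big)\le\Law(a)\big((r,\infty)\big).
\end{equation}
For positive $\Phi$ with bounded coefficients, the choice $d=\Phi_0((x-r)_+)$ gives
\begin{equation}\label{eq:tail2}
 \Phi(\mu)\big((\|b\|+r\|\Phi_0(1)\|,\infty)\big)\le n\,\mu\big((r,\infty)\big).
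\end{equation}

For a general $\Phi$, choose projections $e_m\in\B$ such that $\tau(e_m)\to1$ and all $be_m$, $c_je_m$ are bounded. The \emph{truncations} $\Phi_m(x):=e_m\Phi(x)e_m$ are affine maps with bounded coefficients, positive if $\Phi$ is, and $\Phi_m(\mu)\to\Phi(\mu)$ weakly. By \eqref{eq:tail1}, each tail of $\Phi_m(\mu)$ is dominated by the corresponding tail of $\Phi(\mu)$. Uniform integrability therefore gives
\begin{equation}\label{eq:trunc}
 \int f\dd\Phi_m(\mu)\longrightarrow\int f\dd\Phi(\mu)
\end{equation}
whenever $f$ is continuous and $|f|$ has a $\Phi(\mu)$-integrable majorant of the form $C(1+y_+^\alpha)$, $C(1+y_-^\alpha)$, or $C(1+|y|^\alpha)$.

The next lemma says that, on a small spectral subspace of $x$, the map $\Phi_0$ acts like multiplication by its weights.

\begin{lemma}\label{lem:small}
Let $\Phi$ be in normal form with bounded coefficients.
\begin{enumerate}[label=\textup{(\alph*)}]
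\item Let $\mu$ be compactly supported and $\mu^\varepsilon:=(1-\varepsilon)\delta_0+\varepsilon\mu$. If $f$ is continuous and $f(0)=0$, then
\[
 \lim_{\varepsilon\downarrow0}\frac1\varepsilon\int f\dd\Phi_0(\mu^\varepsilon)=\sum_{j=1}^n\int f(w_jt)\dd\mu(t).
\]
\item Let $\mu\in\Pp_0(\R)$ and $\alpha>0$. If $\Phi(\mu)$ has a finite right moment of order $\alpha$, then $\int(w_jt)_+^\alpha\dd\mu(t)<\infty$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof.]
Let $e\in L^\infty[0,1]$ be a projection of trace $\varepsilon$, and let $a\in\B$ satisfy $\tau(a)=0$. Let $P$ be the projection of $L^2(\M)$ onto the span of the reduced words whose first letter lies in $\B$. Then $(1-P)a(1-P)=0$ and $PeP=\varepsilon P$. Thus $a=Pa+(1-P)aP$ and $\|eP\|\le\sqrt\varepsilon$, which gives the standard estimate $\|eae\|\le2\|a\|\sqrt\varepsilon$.

Consider the row $T=(c_1^*e,\dots,c_n^*e)$. Since $\tau(c_ic_j^*)=\delta_{ij}$, the matrix $T^*T=(ec_ic_j^*e)_{i,j}$ is within $O(\sqrt\varepsilon)$ of the unit of $M_n(e\M e)$. For small $\varepsilon$ it is invertible there, and $T=J|T|$ with $J^*J$ equal to that unit. If $x=xe$, then $\Phi_0(x)=TZT^*$ with $Z=\operatorname{diag}(w_1x,\dots,w_nx)$. Consequently, for $f(0)=0$,
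\begin{equation}\label{eq:small}
 \tau f(\Phi_0(x))=(\operatorname{Tr}\otimes\tau)\,f\big(|T|Z|T|\big).
\end{equation}

For (a), realize $\mu^\varepsilon$ by an operator $x=xe$. Then $\|f(|T|Z|T|)-f(Z)\|\to0$. The trace on $M_n(e\M e)$ has total mass $n\varepsilon$, and its value at $f(Z)$ is $\varepsilon\sum_j\int f(w_jt)\dd\mu(t)$. This proves (a).

For (b), let $x$ have law $\mu$ and take $e=1_{(R,\infty)}(|x|)$ with $R$ large. Since $\Phi(x)-\Phi_0(xe)$ is bounded, $\Phi_0(xe)$ has a finite right moment of order $\alpha$. By \eqref{eq:small}, applied to $xe$, so does $|T|Z|T|$. By \eqref{eq:tail1} in $M_n(e\M e)$, with $h=|T|^{-1}$, so does $Z$.
\end{proof}

\section{Potentials of real order}\label{sec:pot}

Let $s>1$. For $\theta>0$ and an integer $m>s$, set
\[
 I^\theta\varphi(x):=\frac1{\Gamma(\theta)}\int_{-\infty}^x(x-t)^{\theta-1}\varphi(t)\dd t,\qquad D^sf:=I^{m-s}f^{(m)}.
\]
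The following facts are standard \cite{SKM93}. The operator $D^s$ does not depend on $m$. On the space $\Dp$ of smooth functions that vanish on a left half-line, $I^s$ and $D^s$ are mutually inverse. On the Schwartz space $\mathcal S$, the operator $D^s$ is the Fourier multiplier $(i\xi)^s$. Splitting the integral at $x/2$ and integrating by parts gives
\begin{equation}\label{eq:decay}
 |D^sf(x)|\le\|f\|_*(1+|x|)^{-s-1}
\end{equation}
for a continuous seminorm $\|\cdot\|_*$ on $\mathcal S$. Finally, Tonelli's theorem gives
\begin{equation}\label{eq:dual}
 \int I^s\varphi\dd\mu=\int\varphi(t)\,U_s^\mu(t)\dd t,\qquad\varphi\ge0.
\end{equation}
If the right moment of $\mu$ of order $s-1$ is infinite, then $U_s^\mu\equiv\infty$. Otherwise $U_s^\mu$ is continuous, is $O((1+|t|)^{s-1})$, and tends to $0$ at $+\infty$.

For integer $s$, the existence statement in (b) below corresponds to \cite[Lemma~3.3]{Soo26a}.

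\begin{lemma}\label{lem:pot}
Let $\mu_1,\mu_2\in\Pp_0(\R)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pair has at most one $s$-potential. If it has one, and both right moments of order $s-1$ are finite, then the potential equals $U_s^{\mu_2}-U_s^{\mu_1}$.
\item If $\mu_1,\mu_2\in\Pp_{s-1}(\R)$, then the $s$-potential exists if and only if the moments of all integer orders $j\le s-1$ agree.
\item Suppose that $V\in L^\infty(\R)$ satisfies \eqref{eq:pot} in place of $U$, and that $\{|V|>\varepsilon\}$ has finite measure for every $\varepsilon>0$. Then $V$ agrees almost everywhere with a function in $C_0(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}[\sc Proof.]
(a) Suppose that $Y=O((1+|t|)^{s-1})$ and $\int YD^sf=0$ for all $f\in C_c^\infty(\R)$. By \eqref{eq:decay}, this extends to $f\in\mathcal S$. Every $\varphi$ with $\widehat\varphi\in C_c^\infty(\R\setminus\{0\})$ has the form $D^sf$ with $f\in\mathcal S$. Hence $\widehat Y$ is supported at $0$, and $Y$ is a polynomial. If $Y\to0$ at $+\infty$, then $Y=0$. This proves uniqueness. When the right moments are finite, \eqref{eq:dual} applied to $(D^sf)_\pm$ shows that $U_s^{\mu_2}-U_s^{\mu_1}$ satisfies \eqref{eq:pot}, so the same argument gives the second claim.

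(b) By the preceding argument, the potential exists if and only if $U_s^{\mu_2}-U_s^{\mu_1}\to0$ at $-\infty$. Put $\alpha=s-1$ and write
\[
 (R+x)_+^\alpha=\sum_{0\le j\le\alpha}\binom\alpha jR^{\alpha-j}x^j+E_R(x),\qquad R>0.
\]
Treating $|x|\le R/2$ and $|x|>R/2$ separately, we get $|E_R(x)|\le C|x|^\alpha$. Also $E_R(x)\to0$ as $R\to\infty$. Integration against $\mu_2-\mu_1$ and dominated convergence prove the claim.

(c) Let $\chi\in C_c^\infty(\R)$ be real, even, and equal to $1$ near $0$. Let $\kappa_1$ and $\kappa_2$ have Fourier transforms $\chi$ and $(1-\chi)(i\xi)^{-s}$. Then $\kappa_1\in\mathcal S$, and $\kappa_2\in C_0(\R)$ because $s>1$. For $\varphi\in\mathcal S$ we have $\kappa_2*\varphi\in\mathcal S$ and $\varphi=\kappa_1*\varphi+D^s(\kappa_2*\varphi)$. Since \eqref{eq:pot} extends to $\mathcal S$,
\[
 V(t)=\int V(u)\kappa_1(u-t)\dd u+\int\kappa_2(x-t)\dd(\mu_2-\mu_1)(x)\quad\text{a.e.}
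\]
The right-hand side is uniformly continuous. The assumption on the level sets then forces it to vanish at infinity.
\end{proof}

\section{Positive trace kernels}\label{sec:ker}

Throughout this section, $A,W\in\M$ are self-adjoint and $W$ has finite spectrum. We begin with a Taylor formula whose remainder is positive. As in the density formula of \cite{Hei25}, positivity comes from the nonreal spectrum of a linear pencil.

\begin{proposition}\label{prop:taylor}
For real $\beta\notin\spec(W)\cup\{0\}$ there are finite positive measures $K_\beta$ on $\R$, weakly continuous in $(A,\beta)$ for the norm topology, with
\[
 K_\beta(\R)=\tau\big((W-\beta)_+\big)\ \ (\beta>0),\qquad K_\beta(\R)=\tau\big((\beta-W)_+\big)\ \ (\beta<0),
\]
such that $\dd K^A(y,\beta):=\dd K_\beta(y)\dd\beta$ has compact support and
\begin{equation}\label{eq:taylor}
 \tau f(A+\lambda W)=\tau f(A)+\lambda\,\tau(Wf'(A))+\lambda^2\int_{\R^2}f''(y+\lambda\beta)\dd K^A(y,\beta)
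\end{equation}
for all $f\in C^\infty(\R)$ and $\lambda\in\R$.
\end{proposition}

\begin{proof}[\sc Proof.]
We first construct $K_\beta$ for $\beta>0$. Put $B=W-\beta$ and $S(z)=(z-A)B^{-1}$ for $z\in\Cp$. Choose $\eta>0$ with $\delta:=\Im z-\eta\|W\|>0$. For $0\le\Im\xi\le\eta$,
\begin{equation}\label{eq:imag}
 \Im(z-A-\xi B)\ge\delta+\beta\,\Im\xi>0.
\end{equation}
Hence $S(z)-\xi=(z-A-\xi B)B^{-1}$ is invertible, and the spectrum of $S(z)$ avoids this strip.

Let $h(\xi)=1/\xi$ for $\Im\xi>0$ and $h(\xi)=0$ for $\Im\xi<0$. The holomorphic functional calculus defines an analytic function
\[
 \psi_\beta(z):=\tau\big(h(S(z))\big),\qquad z\in\Cp.
\]
The trace of an element of $\M$ is the barycenter of its Brown measure, so it lies in the convex hull of its spectrum \cite{Bro86}. Therefore $\Im\psi_\beta\le0$. As $v\to+\infty$, we have $S(iv)/v\to iB^{-1}$ in norm, and hence
\[
 iv\,\psi_\beta(iv)=i\,\tau\big(h(S(iv)/v)\big)\longrightarrow i\,\tau\big(h(iB^{-1})\big)=\tau(B_+).
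\]
By Nevanlinna's theorem, $\psi_\beta(z)=\int(z-y)^{-1}\dd K_\beta(y)$ for a positive measure $K_\beta$ of mass $\tau(B_+)$. Both $\psi_\beta(z)$ and this mass are continuous in $(A,\beta)$, which gives weak continuity. For $\beta<0$, we define $K_\beta$ to be the measure constructed from $(A,-W,-\beta)$.

Next we prove \eqref{eq:taylor} for $f(x)=(z-x)^{-1}$ and $\lambda\ne0$. Let $G(\xi,z):=\tau((z-A-\xi W)^{-1})$. For $\beta>0$, traciality gives $\psi_\beta'(z)=\tau(h'(S(z))B^{-1})$. Represent $h'(S(z))$ by a Cauchy integral around the upper part of the spectrum, and deform the contour to the line $\R+i\eta$, oriented from left to right. Since $\tau((\xi-S(z))^{-1}B^{-1})=-G(\xi,z+\xi\beta)$, we obtain
\[
 \psi_\beta'(z)=\frac1{2\pi i}\int_{\R+i\eta}\frac{G(\xi,z+\xi\beta)}{\xi^2}\dd\xi.
\]
Differentiate in $z$, and then replace $z$ by $z-\lambda\beta$. By \eqref{eq:imag},
\[
 \big|(\partial_zG)(\xi,z+(\xi-\lambda)\beta)\big|\le(\delta+\eta\beta)^{-2}.
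\]
We may therefore integrate over $\beta>0$ under the integral sign, which gives
\[
 \int_0^\infty\!\!\int_\R f''(y+\lambda\beta)\dd K_\beta(y)\dd\beta
 =\int_0^\infty\psi_\beta''(z-\lambda\beta)\dd\beta
 =-\frac1{2\pi i}\int_{\R+i\eta}\frac{G(\xi,z)\dd\xi}{\xi^2(\xi-\lambda)}.
\]
The same identity for $(-W,-\lambda)$, after the substitution $\xi\mapsto-\xi$, reads
\[
 \int_{-\infty}^0\int_\R f''(y+\lambda\beta)\dd K_\beta(y)\dd\beta
 =\frac1{2\pi i}\int_{\R-i\eta}\frac{G(\xi,z)\dd\xi}{\xi^2(\xi-\lambda)}.
\]
The function $G(\cdot,z)$ is bounded and analytic on $|\Im\xi|\le\eta$. By the residue theorem, the two right-hand sides add up to
\[
 \lambda^{-2}\big(G(\lambda,z)-G(0,z)-\lambda\,\partial_\xi G(0,z)\big).
\]
This is \eqref{eq:taylor} for the resolvent.

Taking imaginary parts and integrating in $\Re z$, we obtain \eqref{eq:taylor} for the Poisson smoothings of any $f\in C_c^\infty(\R)$. These converge uniformly together with their first two derivatives, so \eqref{eq:taylor} holds for $f$.

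Finally, suppose that $\supp f$ is disjoint from $[-\|A\|,\|A\|]$. Dividing \eqref{eq:taylor} by $\lambda^2$ and letting $\lambda\to0$ gives $\int f''(y)\dd K^A=0$. Thus the first marginal of $K^A$ has an affine density on each of the two complementary half-lines. Its mass is finite, so it vanishes there. Since also $K_\beta=0$ for $|\beta|>\|W\|$, the measure $K^A$ has compact support. A cutoff now extends \eqref{eq:taylor} to all smooth $f$.
\end{proof}

We now pass to derivatives of real order. For $s>1$, define a positive Borel kernel $Q=Q_{A,W}$ by
\[
 Q\varphi(t)=\int_\R\varphi(y)\,Q(t,\mathrm dy):=s(s-1)\int_{\R^2}|\beta|^{s-2}\varphi(y)\dd K^{A+tW}(y,\beta).
\]
Because $s(s-1)\int_0^w\beta^{s-2}(w-\beta)\dd\beta=w^s$, its mass is
\begin{equation}\label{eq:mass}
 Q(t,\R)=\tau(|W|^s).
\end{equation}

\begin{proposition}\label{prop:kernel}
Suppose that $W$ is invertible, and that $W\ge0$ or $s$ is an even integer. For $f\in\Dp$, the function $g(t):=\tau f(A+tW)$ is smooth and satisfies
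\begin{equation}\label{eq:inter}
 D^sg=Q(D^sf).
\end{equation}
Moreover, for every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:comass}
 \int_\R Q\varphi(t)\dd t\le\tau(|W|^{s-1})\int_\R\varphi(y)\dd y.
\end{equation}
\end{proposition}

\begin{proof}[\sc Proof.]
Apply \eqref{eq:taylor} at the base point $A+tW$. It shows that $g$ is smooth and that, for $m\ge2$,
\begin{multline*}
 g^{(m)}(t+\lambda)=\int\Big(m(m-1)\beta^{m-2}f^{(m)}+2m\lambda\beta^{m-1}f^{(m+1)}\\
 +\lambda^2\beta^mf^{(m+2)}\Big)(y+\lambda\beta)\dd K^{A+tW}(y,\beta).
\end{multline*}
If $s$ is an even integer, then $m=s$ and $\lambda=0$ give \eqref{eq:inter}.

Now let $W\ge0$. Then $g\in\Dp$, and $K^{A+tW}$ is carried by $\{\beta>0\}$. Take $m>s$ and put $\theta=m-s$. For $j=0,1,2$ and $\beta>0$,
\[
 \frac1{\Gamma(\theta)}\int_0^\infty r^{\theta+j-1}\beta^{m+j-2}f^{(m+j)}(y-r\beta)\dd r
 =\frac{\Gamma(\theta+j)}{\Gamma(\theta)}\,\beta^{s-2}D^sf(y).
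\]
Insert the formula for $g^{(m)}$ into $D^sg(t)=\Gamma(\theta)^{-1}\int_0^\infty r^{\theta-1}g^{(m)}(t-r)\dd r$. Fubini's theorem applies by \eqref{eq:mass} and the compactness of the support. Since
\[
 m(m-1)-2m\theta+\theta(\theta+1)=s(s-1),
\]
we obtain \eqref{eq:inter}.

It suffices to prove \eqref{eq:comass} for $0\le\varphi\in C_c^\infty(\R)$. Take $f=I^s\varphi$. As $t\to+\infty$, we have $\Gamma(s)t^{1-s}f(ty)\to y_+^{s-1}\int\varphi$ locally uniformly in $y$. Hence
\[
 \Gamma(s)\,t^{1-s}g(\pm t)\longrightarrow\tau(W_\pm^{s-1})\int\varphi.
\]
If $W\ge0$, then $g=I^sQ\varphi$, that is,
\[
 \Gamma(s)\,g(t)=\int(t-u)_+^{s-1}Q\varphi(u)\dd u.
\]
If $s$ is an even integer, Taylor's formula at $0$ gives
\[
 \Gamma(s)\big(g(t)+g(-t)\big)=\int(t-|u|)_+^{s-1}Q\varphi(u)\dd u+O(t^{s-2}).
\]
In either case, divide by $t^{s-1}$ and apply Fatou's lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:Lp}, and~\ref{thm:sl}}\label{sec:proof}

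For self-adjoint $b,W_1,\dots,W_N\in\M$, define
\[
 \Lambda(\mu):=\int_{\R^N}\Law\Big(b+\sum_{i=1}^Nt_iW_i\Big)\dd\mu^{\otimes N}(t_1,\dots,t_N).
\]
We call $\Lambda$ a \emph{model}. It is \emph{regular} if every $W_i$ is invertible and has finite spectrum. Changing the law of one coordinate at a time gives
\begin{equation}\label{eq:swap}
 \int f\dd\big(\Lambda(\mu_2)-\Lambda(\mu_1)\big)=\sum_{i=1}^N\int\Big(\int_\R\tau f(A_i+tW_i)\dd(\mu_2-\mu_1)(t)\Big)\dd\pi_i.
\end{equation}
Here $A_i=b+\sum_{l\ne i}t_lW_l$, and $\pi_i=\mu_2^{\otimes(i-1)}\otimes\mu_1^{\otimes(N-i)}$ is the law of $(t_l)_{l\ne i}$. The identity holds whenever all the integrals converge absolutely.

We use two approximations.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item Let $\Phi$ be in normal form with bounded coefficients. Let $p_1,\dots,p_N\in L^\infty[0,1]$ be projections of trace $1/N$ with sum $1$, and let $\Lambda_N$ be the model with $W_i=\Phi_0(p_i)$. Since $b+\sum t_iW_i=\Phi(\sum t_ip_i)$, we have $\Lambda_N(\mu)=\mathbb E\,\Phi(\widehat\mu_N)$, where $\widehat\mu_N$ is the empirical measure of $N$ independent samples of $\mu$. Almost surely $\widehat\mu_N\to\mu$ weakly, so $\Lambda_N(\mu)\to\Phi(\mu)$ weakly. By Lemma~\ref{lem:small}(a) with $\mu=\delta_1$, we also have $\sum_i\tau(|W_i|^\theta)\to\gamma_\theta$ for every $\theta>0$. If $\Phi$ is positive, then all $W_i\ge0$.
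\item In any model, each $W_i$ is a norm limit of invertible self-adjoint operators with finite spectrum, which can be taken positive if $W_i\ge0$. Along such an approximation, $\Lambda(\mu)$ converges weakly and $\tau(|W_i|^\theta)$ converges for every $\theta>0$.
\end{enumerate}

\begin{proof}[\sc Proof of Theorem~\ref{thm:Lp}.]
First let $\Lambda$ be a regular model, with all $W_i\ge0$ unless $s$ is an even integer. Put
\[
 C=\sum_i\tau(|W_i|^s),\qquad C'=\sum_i\tau(|W_i|^{s-1}),\qquad\mathcal Q=\sum_i\int Q_{A_i,W_i}\dd\pi_i.
\]
The continuity in Proposition~\ref{prop:taylor} makes $\mathcal Q$ a positive Borel kernel. By \eqref{eq:mass} and \eqref{eq:comass},
\begin{equation}\label{eq:marginals}
 \mathcal Q(t,\R)=C,\qquad\int_\R\mathcal Q(t,\mathrm dy)\dd t\le C'\dd y.
\end{equation}
Hence there is $V\in L^\infty(\R)$, with $\|V\|_\infty\le C'\|U\|_\infty$, such that $\int V\varphi=\int U\,\mathcal Q\varphi$ for all integrable Borel functions $\varphi$.

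Let $f\in C_c^\infty(\R)$. Since $W_i$ is invertible, the smooth function $t\mapsto\tau f(A_i+tW_i)$ has compact support, so \eqref{eq:pot} applies to it. Together with \eqref{eq:inter} and \eqref{eq:swap}, this gives
\begin{equation}\label{eq:V}
 \int f\dd\big(\Lambda(\mu_2)-\Lambda(\mu_1)\big)=\int U\,\mathcal Q(D^sf)\dd t=\int V\,D^sf\dd t.
\end{equation}
Let $\varphi\in L^1\cap L^\infty$ and $1/p+1/q=1$. H\"older's inequality for the measure $\mathcal Q(t,\mathrm dy)\dd t$ and \eqref{eq:marginals} give
\begin{equation}\label{eq:b1}
 \pm\int V\varphi\le C^{1/p}(C')^{1/q}\,\|U_\pm\|_p\,\|\varphi\|_q\qquad\text{if }\varphi\ge0.
\end{equation}
From $|U|\le(|U|-\varepsilon)_++\varepsilon$ we also get, for every $\varepsilon>0$,
\begin{equation}\label{eq:b2}
 \int V\varphi\le C\,\|(|U|-\varepsilon)_+\|_1\,\|\varphi\|_\infty+\varepsilon C'\|\varphi\|_1.
\end{equation}

Now let $\Phi$ be as in the theorem. Truncate $b$ spectrally, approximate the $c_j$ in $L^2$ by bounded operators, and apply the Gram--Schmidt process. This gives maps in normal form with the same weights and with bounded coefficients, which converge in measure to those of $\Phi$. By (A1), (A2), and a diagonal argument, there is a sequence of regular models $\Lambda^{(m)}$, satisfying the sign condition above, such that
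\[
 \Lambda^{(m)}(\mu_i)\to\Phi(\mu_i)\ \text{ weakly }(i=1,2),\qquad C_m\to\gamma_s,\qquad C_m'\to\gamma_{s-1}.
\]
The corresponding functions $V_m$ are bounded in $L^\infty$. Let $V$ be a weak$^*$ limit of a subsequence. Since $D^sf\in L^1$, the relations \eqref{eq:V}--\eqref{eq:b2} pass to the limit, with $\Phi,\gamma_s,\gamma_{s-1}$ in place of $\Lambda,C,C'$.

In \eqref{eq:b2}, take $\varphi=1_E\operatorname{sgn}V$, where $E\subset\{|V|>2\varepsilon\gamma_{s-1}\}$ has finite measure. Then
\[
 \varepsilon\gamma_{s-1}|E|\le\gamma_s\|(|U|-\varepsilon)_+\|_1,
\]
and the right-hand side is finite because $U\in C_0(\R)$. By Lemma~\ref{lem:pot}(c), $V$ is the $s$-potential of $(\Phi(\mu_1),\Phi(\mu_2))$. The norm bounds follow from \eqref{eq:b1} by duality.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:sl}.]
For $s=1$, the quantile functions satisfy $x_1\le x_2$, so $\Phi(x_1)\le\Phi(x_2)$ and the claim follows. Let $s>1$. We may assume that $\Phi(\mu_2)$ has a finite right moment of order $s-1$, since otherwise $U_s^{\Phi(\mu_2)}\equiv\infty$. By \eqref{eq:dual} and the continuity of finite potentials, it suffices to prove
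\begin{equation}\label{eq:goal}
 \int f\dd\Phi(\mu_1)\le\int f\dd\Phi(\mu_2),\qquad f=I^s\varphi,\quad 0\le\varphi\in C_c^\infty(\R).
\end{equation}
Such a function $f$ is nonnegative, nondecreasing, and $O(1+y_+^{s-1})$.

The inequality \eqref{eq:goal} passes from the truncations $\Phi_m$ to $\Phi$, by lower semicontinuity on the left and \eqref{eq:trunc} on the right. We may therefore assume that $\Phi$ is in normal form with bounded coefficients. By Lemma~\ref{lem:small}(b), $\mu_2$ has a finite right moment of order $s-1$. So does $\mu_1$, since $U_s^{\mu_1}\le U_s^{\mu_2}$.

Consider a regular model with all $W_i\ge0$. By Proposition~\ref{prop:kernel}, the function $g(t)=\tau f(A_i+tW_i)$ equals $I^s(Q\varphi)$, where $Q=Q_{A_i,W_i}$. Thus \eqref{eq:dual} gives
\[
 \int g\dd(\mu_2-\mu_1)=\int\big(U_s^{\mu_2}-U_s^{\mu_1}\big)\,Q\varphi\dd t\ge0.
\]
Moreover,
\[
 0\le\tau f\Big(b+\sum_it_iW_i\Big)\le f\Big(\|b\|+\sum_i\|W_i\|(t_i)_+\Big),
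\]
and the last function is integrable for every product of copies of $\mu_1$ and $\mu_2$. Hence \eqref{eq:swap} yields $\int f\dd\Lambda(\mu_1)\le\int f\dd\Lambda(\mu_2)$. By (A2) and dominated convergence, this also holds for the models $\Lambda_N$ of (A1).

Averaging \eqref{eq:tail2} over $\widehat\mu_N$ shows that $\Lambda_N(\mu_i)$ satisfies the same tail bound as $\Phi(\mu_i)$, for all $N$. So $f$ is uniformly integrable for these measures, and $N\to\infty$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[\sc Proof of Theorem~\ref{thm:main}.]
We verify conditions (i)--(iii) of Lemma~\ref{lem:char} for $\lambda_i=\Phi(\mu_i)$. Any moment that is finite for $\Phi(\mu_i)$, whether right, left, or absolute, is finite for $\Phi_m(\mu_i)$. By \eqref{eq:trunc}, each of the three conditions therefore passes from the truncations to $\Phi$. So we may assume that $\Phi$ is in normal form with bounded coefficients.

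For (i), suppose that $\lambda_1,\lambda_2\in\Pp_j(\R)$ with $1\le j\le k-1$. Lemma~\ref{lem:small}(b), applied to $\Phi$ and $-\Phi$, gives $\mu_1,\mu_2\in\Pp_j(\R)$. Their first $j$ moments thus agree. For bounded $x$, freeness expresses $\tau(\Phi(x)^j)$ as a polynomial in the first $j$ moments of $x$, with coefficients that depend only on $\Phi$ \cite{NS06}. By truncation and H\"older's inequality, the same formula holds for $x\in L^j$. Hence $\lambda_1$ and $\lambda_2$ have the same $j$th moment.

For (ii), suppose that $\lambda_1,\lambda_2$ have finite right moments of order $k-1$. There are three cases.
\begin{itemize}
\item All weights are positive. By Lemma~\ref{lem:small}(b), the right moments of $\mu_1,\mu_2$ of order $k-1$ are finite. Then $U_k^{\mu_1}\le U_k^{\mu_2}$, and Theorem~\ref{thm:sl} gives (ii).
\item All weights are negative. Then $k$ is even, so reflection preserves the order. Replacing $x$ by $-x$ leads to the first case.
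\item Both signs occur. Then $k$ is even, and Lemma~\ref{lem:small}(b) gives $\mu_1,\mu_2\in\Pp_{k-1}(\R)$. By Lemmas~\ref{lem:char} and~\ref{lem:pot}, $\mu_1\preceq_k\mu_2$. Theorem~\ref{thm:Lp} gives $\lambda_1\preceq_k\lambda_2$, and (ii) follows from Lemma~\ref{lem:pot}(a).
\end{itemize}

For (iii), apply (ii) to the map $x\mapsto-\Phi(-x)$, which has the same weights, and to the reflections of $\mu_1,\mu_2$, taken in the opposite order if $k$ is odd.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

\begin{proof}[\sc Proof of \textup{(a)}.]
Let $\rho$ be the probability measure on $(-\infty,-1)$ with density $\pi^{-1}\sin(\pi s)\,|x|^{-1}(|x|-1)^{-s}$. Euler's beta integral gives
\[
 \frac{\sin\pi s}\pi\int_1^R\frac{(R-u)^{s-1}}{u(u-1)^s}\dd u=R^{s-1},\qquad R>1.
\]
Thus $U_s^\rho=U_s^{\delta_0}$ on $(-\infty,-1)$, while $U_s^\rho=0$ on $[-1,\infty)$. Set
\[
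 \mu_1=\tfrac34\delta_0+\tfrac14\rho,\qquad\mu_2=\delta_0,\qquad\nu=\tfrac12(\delta_0+\delta_1).
\]
Then $U_s^{\mu_1}\le U_s^{\mu_2}$ and $\mu_2\boxplus\nu=\nu$.

Let $x\le0$ have law $\mu_1$, let $q$ be its kernel projection, and let $b$ be a projection of trace $\frac12$ free from $x$. Put $\lambda=\Law(x+b)=\mu_1\boxplus\nu$. By the formula for two free projections \cite[Example~3.6.7]{VDN92}, the law of $q(x+b)q=qbq$ has mass $\frac12$ at $0$, mass $\frac14$ at $1$, and its remaining mass in $[\frac12-\frac{\sqrt3}4,\frac12+\frac{\sqrt3}4]$.

Fix $0<t<\frac12-\frac{\sqrt3}4$. Since $x+b\le1$, inequality \eqref{eq:tail1} gives $\lambda((t,1])\ge\frac12$. On the other hand, $\lambda(\{1\})=\tau(b\wedge q)=\frac14$. The function $y\mapsto(y-t)^{s-1}$ is strictly decreasing on $(t,1]$, so
\[
 \Gamma(s)\,U_s^\lambda(t)>\tfrac12(1-t)^{s-1}=\Gamma(s)\,U_s^\nu(t).\qedhere
\]
\end{proof}

\begin{proof}[\sc Proof of \textup{(b)}.]
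Sufficiency is part of Theorem~\ref{thm:Lp}. For necessity, suppose that $s$ is not an even integer and that $w:=\min_jw_j<0$. Put $k=\lfloor s\rfloor$. We first construct a finitely supported signed measure $\sigma$ with three properties: its moments of orders $0,\dots,k-1$ vanish, $\int(x-t)_+^{s-1}\dd\sigma(x)\ge0$ for all $t$, and its leftmost atom has negative mass.

Let $\Delta=\sum_{i=0}^k(-1)^{k-i}\binom ki\delta_i$ and $u(t)=\int(x-t)_+^{s-1}\dd\Delta(x)$. The moments of $\Delta$ of orders below $k$ vanish. Also $u\ge0$, because $k$th differences of $x_+^{s-1}$ are nonnegative for $s\ge k$. If $k$ is odd, take $\sigma=\Delta$.

If $k$ is even, then $k<s<k+1$, and $u(t)$ is a positive multiple of $\int_t^\infty(x-t)^{s-k-1}N_k(x)\dd x$, where $N_k$ is the cardinal B-spline supported on $[0,k]$. Hence the continuous function $u$ is positive on $(-\infty,k)$ and zero on $[k,\infty)$, and $u(t+1)/u(t)\to1$ as $t\to-\infty$. It follows that $u(t)\ge\eta\,u(t+1)$ on $\R$ for some $\eta>0$. Take $\sigma=\Delta*(\delta_0-\eta\delta_{-1})$.

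The three properties are unchanged by increasing affine changes of variable. Note that $w_j/w<1$ whenever $w_j\ne w$. We may therefore place $\sigma$ so close to $1/w$ that $w_jt<1$ on its support for all $w_j\ne w$, with only the leftmost atom lying to the left of $1/w$. Then
\[
 \sum_{j=1}^n\int(w_jt-1)_+^{s-1}\dd\sigma(t)<0.
\]
Write $\sigma$ as a positive multiple of $\mu_2-\mu_1$, with finitely supported probability measures $\mu_1,\mu_2$. By Lemma~\ref{lem:pot}, $\mu_1^\varepsilon\preceq_s\mu_2^\varepsilon$. By Lemma~\ref{lem:small}(a), for small $\varepsilon$,
\[
 U_s^{\Phi_0(\mu_2^\varepsilon)}(1)<U_s^{\Phi_0(\mu_1^\varepsilon)}(1).
\]
Let $\widetilde\mu_i$ be the dilation of $\mu_i^\varepsilon$ by $R>0$, so that $\widetilde\mu_1\preceq_s\widetilde\mu_2$. As $R\to\infty$, we have $R^{-1}\Phi(Rx)=R^{-1}b+\Phi_0(x)\to\Phi_0(x)$ in norm. Hence
\[
 U_s^{\Phi(\widetilde\mu_2)}(R)<U_s^{\Phi(\widetilde\mu_1)}(R)
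\]
for large $R$. By Lemma~\ref{lem:pot}(a), the relation $\Phi(\widetilde\mu_1)\preceq_s\Phi(\widetilde\mu_2)$ fails.
\end{proof}

When $s=k$ is an odd integer, the same example shows that positivity cannot be dropped from Theorem~\ref{thm:main}.

\end{document}
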